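\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\units}[1]{(\Z/#1\Z)^*}
\newcommand{\defeq}{\coloneqq}

\begin{document}

\title{A Short Proof of the Determination of Sets by Their Subset Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite multiset $A$ in an abelian group, let $\FS(A)$ be the multiset of its subset sums. Ciprietti and Glaudo characterized the groups in which $\FS(A)$ determines $A$ up to negating a subset with sum zero.

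We give a short proof of their theorem, which uses neither cyclotomic units nor the Radon transform and needs no reduction to special groups. The power series of the logarithm turns $\FS(A)=\FS(A')$ into a linear system for the multiplicities. This system is block triangular with respect to the inclusion of cyclic subgroups, and Dirichlet characters diagonalize the blocks.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite multiset $A=\{a_1,\dots,a_m\}$ in an abelian group $G$. Listing the sums of its $2^m$ subsets, with repetitions, we obtain the multiset
\[
    \FS(A)\defeq\Big\{\sum_{i\in I}a_i:\ I\subseteq\{1,\dots,m\}\Big\}.
\]
This paper concerns the following question:
\begin{center}
\textit{In which groups does $\FS(A)$ determine $A$?}
\end{center}
The analogous question for the sums of the subsets of one fixed size is much older; see \cite{SS58,GFS62} and the survey \cite{Fom19}. The present one was posed and answered by Ciprietti and Glaudo \cite{CG25}, whose terminology we adopt.

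One ambiguity is unavoidable: negating some elements of $A$ that add up to zero has no effect on $\FS(A)$ (see Lemma~\ref{lem:signs}). The problem is to decide when there is no other ambiguity.

\begin{definition}
We write $A\sim_0A'$ when $A'=(A\setminus B)\cup(-B)$ for some $B\subseteq A$ whose elements add up to $0$. The group $G$ is called \emph{$\FS$-regular} when the conditions $\FS(A)=\FS(A')$ and $A\sim_0A'$ are equivalent for finite multisets $A,A'$ in $G$.
\end{definition}

\begin{definition}
An integer $n\ge1$ belongs to $O_{\FS}$ when it is odd and every element of $\units n$ has the form $\pm2^j$ with $j\ge0$.
\end{definition}

Here is the result that we prove.

\begin{theorem}[Ciprietti--Glaudo {\cite[Theorem 1.1]{CG25}}]\label{thm:main}
For an abelian group $G$ to be $\FS$-regular, it is necessary and sufficient that the order of each torsion element of $G$ lie in $O_{\FS}$.
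\end{theorem}

The difficult part is sufficiency. In \cite{CG25} it is first proved for $\Z/n\Z$, by a rank computation that combines Dirichlet's unit theorem, the finiteness of the index of the cyclotomic units, and a study of the distribution relations for all the divisors of $n$. An inversion formula for a discrete Radon transform then gives the case $(\Z/n\Z)^d$, and a separate induction adds the factors $\Z$. Glaudo and Kravitz \cite{GK24} later described the fibers of $\FS$ in every group without elements of order $2$. Their result implies sufficiency, but its proof follows the same route and quotes both the main rank lemma and the inversion formula of \cite{CG25}.

The proof below uses none of these tools. Its only substantial arithmetic input is Dirichlet's classical theorem that $L(1,\psi)\ne0$, whose short standard proof we include. The earlier proofs depend on this fact as well, because the index of the cyclotomic units \cite[Theorem 8.3]{Was97} is computed from the numbers $L(1,\psi)$.

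\subsection{Sketch of the proof and structure of the paper}
Necessity follows from the examples of \cite{CG25}, which we reproduce in Proposition~\ref{prop:necessity}. For sufficiency, suppose that $\FS(A)=\FS(A')$, and let $\nu(x)$ be the multiplicity of $x$ in $A\cup(-A)$ minus its multiplicity in $A'\cup(-A')$. It is enough to show that $\nu=0$, and this takes two steps.

\vspace{0.5em}
\textit{Step 1: $\nu$ solves a linear system.} For every character $\chi$ of $G$, the product $\prod_{a\in A}(1+\chi(a))$ depends only on $\FS(A)$. We take the logarithm of its absolute value and compute the Fourier coefficients of the resulting function of $\chi$. This gives, for each $h\in G$, the equation
\begin{equation}\label{eq:system}
    \sum_{k=1}^\infty\frac{(-1)^{k+1}}k\sum_{x\in G:\ kx=h}\nu(x)=0.
\end{equation}
The computation is in Section~\ref{sec:system}.

\vspace{0.5em}
\textit{Step 2: The system forces $\nu=0$.} If $\nu\neq0$, choose $g$ in its support so that the subgroup $\langle g\rangle$ is maximal. The equations indexed by the generators of $\langle g\rangle$ then involve only the values of $\nu$ at those generators. When $g$ has infinite order, one of them reads $\nu(g)=0$. When $g$ has order $n$, they form a convolution equation on $\units n$, whose eigenvalue at a nonprincipal character $\psi$ is $(1-\psi(2))L(1,\psi)$. The assumption $n\in O_{\FS}$ makes the first factor nonzero whenever $\psi(-1)=1$, and only such characters matter because $\nu$ is even. The details are in Section~\ref{sec:solving}.

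\vspace{0.5em}
Sections~\ref{sec:preliminaries} and~\ref{sec:basic} contain only known material, and Section~\ref{sec:main} concludes the proof.

Some ingredients of the two steps are also known. The product formula is the starting point of \cite[Section 4]{CG25} and \cite[Section 3.1]{GK24}. Gaitanas \cite{Gai23} took its logarithm at a primitive root of unity in order to study multisets in $\units n$ with equidistributed subset sums. The use of $L(1,\psi)\ne0$ to control linear relations among the numbers $\log|1-\omega|$, with $\omega$ a root of unity, goes back to Kummer; see \cite{Fra35,Bas66,Enn72} and \cite[Chapter 8]{Was97}. What we add is to expand the logarithm on the dual of the whole group $G$ and to read the result at a maximal cyclic subgroup. This replaces all three stages of the original argument.

\section{Notation and Preliminaries}\label{sec:preliminaries}

\subsection{Multisets}
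We write $\M(G)$ for the collection of finite multisets in $G$, and $\mu_A(x)$ for the number of occurrences of $x$ in $A$. Unions, differences, sums and products always take multiplicities into account.

\subsection{Characters of abelian groups}\label{subsec:characters}
Let $G$ be a finitely generated abelian group, and let $\widehat G$ be the group of homomorphisms from $G$ to the unit circle of $\CC$. Since $G$ is a finite product of cyclic groups, $\widehat G$ is a finite product of circles and finite cyclic groups. We give it the uniform probability measure. The functions
\[
    e_x(\chi)\defeq\chi(x),\qquad x\in G,
\]
are orthonormal in $L^2(\widehat G)$, as one checks on each factor.

\subsection{Dirichlet characters}
A \emph{Dirichlet character} modulo $n\ge1$ is a character $\psi$ of $\units n$. We regard it also as an $n$-periodic, completely multiplicative function on $\Z$ that vanishes at the integers not coprime to $n$. The $\varphi(n)$ Dirichlet characters form a basis of the complex functions on $\units n$. We call $\psi$ \emph{principal} if it equals $1$ on $\units n$. For $n=1$ the only character is the constant $1$.

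Let $L(s,\psi)\defeq\sum_{k\ge1}\psi(k)k^{-s}$. If $\psi$ is not principal, then its partial sums are bounded, so the series converges to a holomorphic function on $\operatorname{Re}s>0$. If $\psi$ is principal, then $L(s,\psi)=\zeta(s)\prod_{p\mid n}(1-p^{-s})$ extends to this half-plane with a simple pole at $s=1$ as its only singularity. The following statement and proof are textbook material; see \cite[Chapter VI]{Ser73}.

\begin{theorem}[Dirichlet]\label{thm:dirichlet}
If $\psi$ is a nonprincipal Dirichlet character, then $L(1,\psi)\ne0$.
\end{theorem}
\begin{proof}
Let $Z(s)$ be the product of the $L$-functions of all the characters modulo $n$. If a prime $p\nmid n$ has order $r_p$ in $\units n$, then each $r_p$-th root of unity is the value at $p$ of exactly $\varphi(n)/r_p$ characters. For $\operatorname{Re}s>1$, the Euler products therefore give
\[
    Z(s)=\prod_{p\nmid n}(1-p^{-r_ps})^{-\varphi(n)/r_p}=\sum_{m\ge1}b_mm^{-s},
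\]
where $b_m\ge0$ for all $m$, and $b_m\ge1$ when $m=j^{\varphi(n)}$ with $j$ coprime to $n$.

If one of the factors vanished at $1$, then $Z$ would be holomorphic on $\operatorname{Re}s>0$. Taking its Taylor series at $2$ and rearranging nonnegative terms, we would get, for $0<s<2$,
\[
    Z(s)=\sum_{i\ge0}\frac{(2-s)^i}{i!}\sum_{m\ge1}\frac{b_m(\log m)^i}{m^2}=\sum_{m\ge1}b_mm^{-s}.
\]
At $s=1/\varphi(n)$ the last sum is at least $\sum_{\gcd(j,n)=1}1/j=\infty$, a contradiction.
\end{proof}

\section{Definitions and basic facts}\label{sec:basic}
This section deals with sign changes and with the necessity of the condition in Theorem~\ref{thm:main}. Both arguments are those of \cite[Lemma 3.1 and Proposition 4.1]{CG25}.

\begin{definition}
The \emph{symmetrized multiplicity} of $A\in\M(G)$ is the function $\nu_A(x)\defeq\mu_A(x)+\mu_A(-x)$.
\end{definition}

\begin{lemma}\label{lem:signs}
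Let $G$ be an abelian group and let $A,A'\in\M(G)$.
\begin{enumerate}
    \item The relation $A\sim_0A'$ implies $\FS(A)=\FS(A')$.
    \item If $G$ has no element of order $2$, then $\FS(A)=\FS(A')$ and $\nu_A=\nu_{A'}$ together imply $A\sim_0A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A'=\{a_1',\dots,a_m'\}$ arises from $A=\{a_1,\dots,a_m\}$ by negating the elements with index in $J$, and put $b\defeq\sum_{i\in J}a_i$. For any set of indices $I$ we have $\sum_{i\in I}a_i'=\big(\sum_{i\in I\triangle J}a_i\big)-b$. The map $I\mapsto I\triangle J$ is a bijection, so
\begin{equation}\label{eq:shift}
    \FS(A')=\FS(A)-b.
\end{equation}
The case $b=0$ gives (1).

If $\nu_A=\nu_{A'}$, then $A$ and $A'$ have equally many elements in each set $\{x,-x\}$, so $A'$ does arise from $A$ in this way. If also $\FS(A)=\FS(A')$, adding up the elements on each side of \eqref{eq:shift} yields $2^mb=0$. Without elements of order $2$ this forces $b=0$, which gives (2).
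\end{proof}

\begin{proposition}\label{prop:necessity}
An abelian group containing an element $g$ of finite order $n\notin O_{\FS}$ is not $\FS$-regular.
\end{proposition}
\begin{proof}
For $n$ even, let $h\defeq\frac n2g$. The multisets $\{0,h\}$ and $\{h,h\}$ are distinct and are unaffected by sign changes, yet both have subset sums $\{0,0,h,h\}$.

For $n$ odd, choose $d\ge1$ with $n\mid2^d-1$ and define $A_u\defeq\{ug,2ug,\dots,2^{d-1}ug\}$ for $u\in\units n$. By binary expansion, $\FS(A_u)=\{jug:\ 0\le j<2^d\}$. This consists of $(2^d-1)/n$ copies of $\langle g\rangle$ and one more $0$, so it does not depend on $u$. Now take $u$ not of the form $\pm2^j$. The element $ug$ of $A_u$ lies in neither $A_1$ nor $-A_1$, and thus $A_1\not\sim_0A_u$.
\end{proof}

\section{A linear system for the multiplicities}\label{sec:system}
In this section we derive the equations \eqref{eq:system}. We use the expansion
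\begin{equation}\label{eq:log}
    \log|1+z|^2=\sum_{k=1}^\infty\frac{(-1)^{k+1}}k\,(z^k+z^{-k}),\qquad |z|=1.
\end{equation}
For $z\ne-1$ the series converges by Dirichlet's test, and Abel's theorem applied to the power series of $\log(1+z)$ gives its value. For $z=-1$ both sides equal $-\infty$.

\begin{proposition}\label{prop:system}
Let $G$ be a finitely generated abelian group with no element of order $2$, and let $A,A'\in\M(G)$ satisfy $\FS(A)=\FS(A')$. Then $\nu\defeq\nu_A-\nu_{A'}$ satisfies \eqref{eq:system} for every $h\in G$.
\end{proposition}
\begin{proof}
For $a\in G$ and $\chi\in\widehat G$, let $\ell_a(\chi)\defeq\log|1+\chi(a)|^2$. Expanding the product shows that $\prod_{a\in A}(1+\chi(a))=\sum_{s\in\FS(A)}\chi(s)$, and likewise for $A'$. Hence
\begin{equation}\label{eq:equal-logs}
    \sum_{a\in A}\ell_a=\sum_{a\in A'}\ell_a.
\end{equation}
By \eqref{eq:log}, at every point of $\widehat G$ we have
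\[
    \ell_a=\sum_{k=1}^\infty\frac{(-1)^{k+1}}k\,(e_{ka}+e_{-ka}).
\]
This identity holds also in $L^2(\widehat G)$. Indeed, if $a$ has finite order, then the order is odd, so $\chi(a)$ takes finitely many values, none equal to $-1$, and the convergence is uniform. If $a$ has infinite order, then the functions $e_{ka}$ with $k\in\Z$ are orthonormal. The series then converges in $L^2$ because $\sum k^{-2}<\infty$, and its limit agrees almost everywhere with the pointwise one.

We may therefore take the inner product with $e_h$ term by term. By orthonormality,
\[
    \Big\langle\sum_{a\in A}\ell_a,\,e_h\Big\rangle_{L^2}
    =\sum_{k=1}^\infty\frac{(-1)^{k+1}}k\sum_{x\in G:\ kx=h}\big(\mu_A(x)+\mu_A(-x)\big).
\]
Subtracting the same formula for $A'$ and using \eqref{eq:equal-logs}, we obtain \eqref{eq:system}.
\end{proof}

\section{Solution of the linear system}\label{sec:solving}
In this section we show that, under the condition of Theorem~\ref{thm:main}, the system has no nonzero even solution with finite support (Proposition~\ref{prop:uniqueness}). We begin with the numbers that will appear as eigenvalues.

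\begin{lemma}\label{lem:eigenvalues}
Let $\psi$ be a Dirichlet character modulo an odd integer $n\ge1$. The series
\[
    \eta(\psi)\defeq\sum_{k=1}^\infty\frac{(-1)^{k+1}}k\,\psi(k)
\]
converges. Its sum is nonzero if $\psi$ is principal or if $\psi(2)\ne1$.
\end{lemma}
\begin{proof}
Since $n$ is odd, replacing $k$ by $k+n$ changes the sign of $(-1)^{k+1}\psi(k)$. This sequence thus has bounded partial sums, and the series converges by Dirichlet's test. Separating the even values of $k$, we find
\begin{equation}\label{eq:partial}
    \sum_{k\le2N}\frac{(-1)^{k+1}}k\,\psi(k)
    =\sum_{k\le2N}\frac{\psi(k)}k-\psi(2)\sum_{k\le N}\frac{\psi(k)}k.
\end{equation}
If $\psi$ is principal, the right-hand side is $\sum_{N<k\le2N}\psi(k)/k$, which is at least $\varphi(n)/(2n)$ whenever $n\mid N$. So $\eta(\psi)>0$. If $\psi(2)\neq1$, then $\psi$ is not principal, and letting $N\to\infty$ in \eqref{eq:partial} gives $\eta(\psi)=(1-\psi(2))L(1,\psi)$. This is nonzero by Theorem~\ref{thm:dirichlet}.
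\end{proof}

\begin{proposition}\label{prop:uniqueness}
Let $G$ be an abelian group whose torsion elements have orders in $O_{\FS}$. Let $\nu:G\to\CC$ be a finitely supported function with $\nu(-x)=\nu(x)$ for all $x$. If $\nu$ satisfies \eqref{eq:system} for every $h\in G$, then $\nu=0$.
\end{proposition}
\begin{proof}
Suppose that $\nu\ne0$. Among the finitely many $g$ with $\nu(g)\ne0$, choose one for which $\langle g\rangle$ is maximal under inclusion. Let $h$ be a generator of $\langle g\rangle$. If $kx=h$ and $\nu(x)\ne0$, then $\langle x\rangle\supseteq\langle g\rangle$, and so $\langle x\rangle=\langle g\rangle$ by maximality. Thus, for such an $h$, \emph{only generators $x$ of $\langle g\rangle$ contribute to \eqref{eq:system}}.

If $g$ has infinite order, the generators are $x=\pm g$, and $kx=g$ with $k\geq1$ forces $k=1$ and $x=g$. The equation with $h=g$ then reads $\nu(g)=0$, a contradiction.

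So $g$ has finite order $n\in O_{\FS}$, and the generators are the elements $vg$ with $v\in U\defeq\units n$. For $u\in U$, the equation with $h=ug$ reads
\[
    \sum_{k=1}^\infty\frac{(-1)^{k+1}}k\sum_{v\in U:\ kv=u}\nu(vg)=0.
\]
Let $\psi$ be a Dirichlet character modulo $n$. Multiply this equation by $\psi(u)$ and sum over $u\in U$. Since $\psi(kv)=0$ when $kv\notin U$, we get
\begin{equation}\label{eq:diagonal}
    0=\sum_{k=1}^\infty\frac{(-1)^{k+1}}k\sum_{v\in U}\psi(kv)\,\nu(vg)
    =\eta(\psi)\sum_{v\in U}\psi(v)\,\nu(vg).
\end{equation}

We claim that $\sum_{v\in U}\psi(v)\nu(vg)=0$ for every $\psi$. If $\psi(-1)=-1$, this follows from the substitution $v\mapsto-v$, because $\nu$ is even. If $\psi(-1)=1$, then either $\psi$ is principal or $\psi(2)\ne1$, because $-1$ and $2$ generate $U$. In this case $\eta(\psi)\ne0$ by Lemma~\ref{lem:eigenvalues}, and the claim follows from \eqref{eq:diagonal}.

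The characters span all functions on $U$, so $\nu(vg)=0$ for every $v\in U$. Taking $v=1$ contradicts the choice of $g$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
It remains to combine the results of the last three sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by Proposition~\ref{prop:necessity}. Conversely, assume that every torsion element of $G$ has order in $O_{\FS}$; in particular, no element has order $2$. Let $A,A'\in\M(G)$. If $A\sim_0A'$, then $\FS(A)=\FS(A')$ by Lemma~\ref{lem:signs}(1).

Suppose now that $\FS(A)=\FS(A')$. We may replace $G$ by the subgroup generated by the elements of $A$ and $A'$, which is finitely generated and still satisfies the assumption. The function $\nu_A-\nu_{A'}$ is even and finitely supported. It solves \eqref{eq:system} by Proposition~\ref{prop:system}, so it vanishes by Proposition~\ref{prop:uniqueness}. Lemma~\ref{lem:signs}(2) then gives $A\sim_0A'$.
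\end{proof}

\begin{remark}
The same argument gives the difficult implication in the main theorem of \cite{GK24}, which can be stated as follows. \emph{If $G$ has no element of order $2$ and $\FS(A)=\FS(A')+s$ for some $s\in G$, then $\nu\defeq\nu_A-\nu_{A'}$ satisfies $\nu(2x)=\nu(x)$ for all $x\in G$ and has sum zero on every subgroup.}

To see this, work in the subgroup generated by $A$ and $A'$, which contains $s$. Since $|\chi(s)|=1$, identity \eqref{eq:equal-logs} still holds, and it is all we used to derive \eqref{eq:system}. If $\nu\ne0$, choose $g$ as in Proposition~\ref{prop:uniqueness}. As before, its order $n$ is finite, hence odd. By \eqref{eq:diagonal} and Lemma~\ref{lem:eigenvalues}, the function $f(v)\defeq\nu(vg)$ on $U$ is a linear combination of nonprincipal characters with $\psi(2)=1$. Thus $f(2v)=f(v)$ and $\sum_{v}f(v)=0$, so the part of $\nu$ supported on the generators of $\langle g\rangle$ has both of the required properties. Moreover,
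\[
    \sum_{v\in U}f(v)\log|1+z^v|=0\qquad\text{whenever }z^n=1.
\]
For $z=1$ this follows from $\sum_vf(v)=0$. For $z\ne1$ it follows from $f(2v)=f(v)$ and $1+z^v=(1-z^{2v})/(1-z^v)$. Taking $z=\chi(g)$, we see that deleting all the generators of $\langle g\rangle$ from $A$ and $A'$ preserves \eqref{eq:equal-logs}. This deletion shrinks the support of $\nu$, and the statement follows by induction.
\end{remark}

\end{document}
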